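# The exact relation between oddness, density and colouring defect of cubic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin and Steffen proved that the oddness $\omega$ and the colouring defect $\mu_3$ of a bridgeless cubic graph satisfy $\omega\le\frac23\mu_3$. We strengthen this to $\omega+4\gamma_2\le 2\mu_3$, where $\gamma_2\ge\omega/2$ is the least number of edges shared by two perfect matchings. We then determine all triples $(\omega,\gamma_2,\mu_3)$ that occur. The coefficients of our inequality remain optimal for cyclically 4-edge-connected graphs. The examples showing this also answer a question of Karabáš, Máčajová, Nedela and Škoviera on the regular colouring defect.

## 1. Introduction

Graphs are finite and, as in [4], may have parallel edges. A *circuit* is a connected 2-regular graph. For a perfect matching $M$ of a cubic graph $G$, let $o(M)$ be the number of odd circuits of the 2-factor $G-M$, and put
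$$g(M)=\min\{|A\cap M| : A\text{ is a perfect matching of }G\}.$$
Every perfect matching has an edge leaving each odd circuit of $G-M$, so $o(M)\le 2g(M)$. The *oddness* and the *density* of $G$ are
$$\omega(G)=\min_M o(M),\qquad \gamma_2(G)=\min_M g(M).$$
Thus $\omega$ is even and $\omega\le2\gamma_2$.

An *array* is a triple $(M_1,M_2,M_3)$ of perfect matchings, not necessarily distinct. Let $E_j$ be the set of edges lying in exactly $j$ of them. Since $\sum_i|M_i|=|E(G)|$, we have
$$|E_0|=|E_2|+2|E_3|. \tag{1}$$
The *colouring defect* $\mu_3(G)$, introduced by Steffen [8], is the minimum of $|E_0|$ over all arrays. An array attaining it is *optimal*. Each of $\omega,\gamma_2,\mu_3$ vanishes exactly when $G$ is 3-edge-colourable.

### Previous results

Jin and Steffen [4] proved that every array of a bridgeless cubic graph satisfies
$$o(M_1)+o(M_2)+o(M_3)\le2|E_0|,\qquad\text{and hence}\qquad \mu_3\ge\tfrac32\,\omega. \tag{2}$$
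For graphs that are not 3-edge-colourable they also proved
$$\mu_3\ge2\gamma_2+1. \tag{3}$$
For every $k\ge1$ they constructed a cyclically 4-edge-connected cubic graph with $(\omega,\gamma_2,\mu_3)=(2k,k,3k)$. So the constant in (2) cannot be improved.

Karabáš, Máčajová, Nedela and Škoviera [5] gave new proofs of both bounds on $\mu_3$. They also found cyclically 5-edge-connected graphs with $\omega=2$ and arbitrarily large $\mu_3$. Allie [2] obtained cyclically 4-edge-connected graphs with prescribed oddness and arbitrarily large $\mu_3$. See [3] for a survey. To my knowledge, (2) and (3) are the best published lower bounds on $\mu_3$ in terms of $\omega$ and $\gamma_2$. The counts in [4] can also be combined to give $\mu_3\ge\frac32\gamma_2+\frac34\omega$.

### New results

**Theorem 1.** *Every array of a loopless cubic graph satisfies*
$$\sum_{i=1}^3\bigl(o(M_i)+4g(M_i)\bigr)\le6|E_0|, \tag{4}$$
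*with strict inequality if $E_3\neq\emptyset$. Consequently, every bridgeless cubic graph satisfies*
$$\mu_3\ \ge\ 2\gamma_2+\tfrac12\,\omega, \tag{5}$$
*with strict inequality unless $\omega=2\gamma_2$.*

Since $2g(M_i)\ge o(M_i)$, inequality (4) implies (2). In fact, (5) can be written as
$$\omega\le\tfrac23\mu_3-\tfrac23(2\gamma_2-\omega).$$
It also implies (3) and the combined bound above. For example, if $\omega=4m$ and $\gamma_2=3m$ with $m\ge1$, then (2) and (3) give $\mu_3\ge6m+1$, whereas Theorem 1 gives $\mu_3\ge8m+1$.

No further improvement is possible in terms of these three parameters.

**Theorem 2.** *Let $k,\gamma,\mu$ be positive integers. There is a bridgeless cubic graph with $(\omega,\gamma_2,\mu_3)=(2k,\gamma,\mu)$ if and only if either*

- *$k=\gamma$ and $\mu\ge3\gamma$, or*
- *$k<\gamma$ and $\mu\ge2\gamma+k+1$.*

In particular, the inequality $\mu_3\ge3\gamma_2$ is false in general. It was proved in [4] under the assumption that some optimal array has $E_3=\emptyset$.

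The examples for Theorem 2 use parallel edges and 2-edge-cuts. The next theorem avoids both. Following [6], an array is *regular* if $E_3=\emptyset$, and the *regular defect* is the minimum of $|E_0|$ over regular arrays.

**Theorem 3.** *For all integers $h\ge1$ and $r\ge8h+8$ there is a cyclically 4-edge-connected cubic graph of girth 5 with*
$$\gamma_2\ge4h+4\qquad\text{and}\qquad\mu_3\le8h+24.$$
*It has a regular array, and its regular defect is at least $r$.*

Theorem 3 has two consequences.

First, suppose that $\mu_3\ge a\gamma_2+b\omega-c$ holds for all cyclically 4-edge-connected cubic graphs, where $a,b,c$ are constants. The graphs of Theorem 3 have $\mu_3\le2\gamma_2+16$, and so $\omega\le32$ by (5). They force $a\le2$. The examples of [4] force $a+2b\le3$. Therefore
$$a\gamma_2+b\omega=a\bigl(\gamma_2-\tfrac\omega2\bigr)+(a+2b)\tfrac\omega2\le2\gamma_2+\tfrac\omega2 .$$
So even in this class, (5) dominates every linear bound up to an additive constant.

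Second, Problem 1 of [6] asks whether defect and regular defect can be arbitrarily far apart for cyclically 4-edge-connected snarks of girth at least 5. Taking $h=1$ shows that they can, even with defect at most 32.

The proof of Theorem 1 uses the following classical result.

**Kotzig's theorem** [7]. *If a nonempty connected graph has a unique perfect matching, then that matching contains a bridge.*

## 2. Three lemmas

For a loopless graph $Y$ of maximum degree at most 2, define
$$\beta(Y)=\#\{\text{path components of odd order}\}-\#\{\text{odd circuits}\}.$$
An isolated vertex counts as a path of order 1. For every vertex $v$ of $Y$,
$$\beta(Y-v)\le\beta(Y)+1. \tag{6}$$
Indeed, deleting a vertex from a circuit or from a path of even order raises $\beta$ by 1. Deleting a vertex from a path of odd order changes $\beta$ by $\pm1$.

**Lemma 4.** *If a nonempty loopless graph $R$ of maximum degree at most 3 has a unique perfect matching $N$, then $\beta(R-N)\ge2$.*

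*Proof.* We use induction on $|V(R)|$ and may assume that $R$ is connected. By Kotzig's theorem, $N$ contains a bridge $u_1u_2$. Let $R_i$ be the component of $R-u_1u_2$ containing $u_i$, and let $Y_i=R_i-N$. It suffices to show that $\beta(Y_i)\ge1$ for $i=1,2$.

This is clear if $u_i$ is the only vertex of $R_i$. Otherwise, the restriction of $N$ is the unique perfect matching of the nonempty graph $R_i-u_i$. By (6) and induction, $\beta(Y_i)\ge\beta(Y_i-u_i)-1\ge1$. ∎

For the rest of this section, fix a perfect matching $M$ of a loopless cubic graph $G$. Let $B$ be the graph obtained by contracting each circuit of $G-M$ to a vertex. Its vertices are these circuits, and its edge set is $M$. It may have loops.

For $X\subseteq M$ and $C\in V(B)$, let $d_X(C)$ be the degree of $C$ in $X$, with loops counted twice. We say that $X$ *covers* $C$ if $d_X(C)>0$. For every perfect matching $A$ of $G$,
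$$d_{A\cap M}(C)\equiv|V(C)|\pmod2 .$$
Call $C$ an *$A$-leaf* if $d_{A\cap M}(C)=1$.

The next lemma is the key step. It bounds the number of all odd circuits using an edge set that need only cover the leaves.

**Lemma 5.** *Let $A$ be a perfect matching of $G$, let $J=A\cap M$, and let $X\subseteq M$ cover every $A$-leaf. Then*
$$o(M)+2g(M)\le2|J|+2|X|.$$
*If equality holds and $|J|=g(M)$, then $d_J(C)\le1$ for every $C\in V(B)$.*

*Proof.* Let $L$ be the set of $A$-leaves. Let $Q$ be a maximal matching in $B$ among the non-loop edges of $X$ with both ends in $L$. Each edge of $X\setminus Q$ covers at most one of the $|L|-2|Q|$ leaves missed by $Q$. Hence $|X|\ge|L|-|Q|$.

Construct a graph $R$ as follows.

- Discard every circuit $C$ with $d_J(C)=0$.
- Represent every leaf by a single vertex.
- If $d_J(C)=d\ge2$, keep the $d$ vertices of $C$ incident with $J$. They divide $C$ into $d$ paths. Replace each path by one edge, called an *arc*.
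- Add the edges of $J$ and the edges of $Q$. An edge of $J\cap Q$ is added twice, once for each set.

The graph $R$ is loopless, has maximum degree at most 3, and has $J$ as a perfect matching. The graph $R-J$ consists of $|L|-2|Q|$ isolated vertices, the isolated edges of $Q$, and circuits formed by arcs. Exactly $o(M)-|L|$ of these circuits are odd. Thus
$$\beta(R-J)=2|L|-2|Q|-o(M)\le2|X|-o(M). \tag{7}$$

Let $N$ be a perfect matching of $R$ containing $q$ arcs. We claim that
$$q\le|J|-g(M). \tag{8}$$
The path represented by an arc has an even number of interior vertices, because $A$ matches them among themselves along the path. Take the $|J|-q$ edges of $M$ represented in $N$, and add the following edges of $G-M$:

- for each arc in $N$, the perfect matching of its whole path;
- for each arc not in $N$, the perfect matching of the interior of its path;
- for each leaf $C$, the perfect matching of $C-v$, where $v$ is the one vertex of $C$ already matched;
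- for each discarded circuit, which is even, a perfect matching of that circuit.

The result is a perfect matching of $G$ meeting $M$ in $|J|-q$ edges. This proves (8).

Now choose a maximal family of vertex-disjoint $J$-alternating circuits in $R$. Let $R'$ be obtained by deleting their vertices. By maximality, the restriction of $J$ is the unique perfect matching of $R'$.

Let $N$ be obtained from $J$ by switching on all these circuits, and let $q$ be its number of arcs. The deleted vertices are the ends of the edges of $N\setminus J$, that is, of $q$ arcs and some edges of $Q$. Deleting both ends of an edge of $Q$ from $R-J$ does not change $\beta$. By Lemma 4 and (6)–(8),
$$0\le\beta(R'-J)\le\beta(R-J)+2q\le2|X|-o(M)+2|J|-2g(M).$$
This is the required inequality.

If equality holds, then $R'$ is empty by Lemma 4. If also $|J|=g(M)$, then $q=0$, so only leaves were deleted. Hence no circuit has $d_J(C)\ge2$. ∎

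The last lemma uses the standard alternate colouring of an Euler tour.

**Lemma 6.** *Let $A_1,A_2$ be perfect matchings of $G$, and let $J_i=A_i\cap M$. Suppose that $S\subseteq J_1\triangle J_2$ has even degree at every vertex of $B$. Then $S$ has a partition into sets $Y_1,Y_2$ such that $Y_i$ covers every $A_i$-leaf covered by $S$.*

*Proof.* Treat each component of the subgraph formed by $S$ separately. Suppose first that every vertex of the component is both an $A_1$-leaf and an $A_2$-leaf. Then each vertex meets exactly two edges of $S$, one from each $J_i$. Put the edges from $J_i$ into $Y_i$.

Otherwise, by symmetry, some vertex $C$ of the component is not an $A_2$-leaf. Follow an Euler tour starting at $C$, and put its edges alternately into $Y_1$ and $Y_2$, beginning with $Y_1$. Then $Y_1$ covers $C$, and both sets cover every other vertex of the component. ∎

## 3. Proof of Theorem 1

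Fix an array of a loopless cubic graph $G$. For $c\in\{1,2,3\}$, let
$$D_c=E_2\setminus M_c,\qquad n_c=|D_c|.$$
The sets $D_1,D_2,D_3$ partition $E_2$.

At any vertex, the three edges are covered with multiplicities $(1,1,1)$, $(2,1,0)$ or $(3,0,0)$. Hence, as in [4], the edges of $E_0\cup E_2$ form a disjoint union $H$ of circuits. Call a vertex *special* if it is incident with $E_3$. Every special vertex lies in $H$.

A circuit of $H$ has *type $c$* if it has exactly one special vertex and all its edges from $E_2$ belong to $D_c$. As $G$ is loopless, such a circuit has a non-special vertex, and therefore contains an edge of $E_2$. So a circuit has at most one type. Let $\lambda_c$ be the number of circuits of type $c$.

**Proposition 7.** *We have*
$$o(M_3)+4g(M_3)\le4|E_3|+3(n_1+n_2)+2\lambda_3-\lambda_1-\lambda_2,$$
*with strict inequality if $E_3\ne\emptyset$.*

*Proof.* Use the notation of Section 2 with $M=M_3$. We have
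$$M_1\cap M=E_3\cup D_2,\qquad M_2\cap M=E_3\cup D_1,\qquad E(H)\cap M=D_1\cup D_2 .$$

If a circuit $Z$ of $H$ meets $M$, then $E(Z)\cap M$ forms a closed trail in $B$. In this proof, *trail* always means one of these closed trails. They partition $D_1\cup D_2$.

For $c\in\{1,2\}$, a *$c$-trail* is a trail arising from a circuit of type $c$. There are $\lambda_c$ of them, and their edges lie in $D_c$. Let $S$ be the set of edges of the trails that are neither 1-trails nor 2-trails. Then $S$ has even degree at every vertex of $B$.

**Step 1: exceptional vertices.** Let $U$ be the set of vertices $C$ of $B$ such that

- $d_{E_3}(C)=1$, and
- every trail through $C$, if there is any, is a 1-trail or 2-trail consisting of a single loop.

Let $\Lambda$ be the set of these loops at vertices of $U$. Let $W$ be the set of edges of $E_3$ incident with $U$.

Suppose that $C\in U$ lies on no trail. Then the circuit of $H$ through the special vertex of $C$ avoids $M$. That circuit therefore equals $C$ and has type 3. Every other vertex of $U$ carries a loop of $\Lambda$. Hence
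$$|W|\le|U|\le|\Lambda|+\lambda_3. \tag{9}$$

For $C\in U$ with special vertex $u$, the edge of $E_3$ at $u$ is the only edge of $M_1\cup M_2$ leaving $V(C)$. In particular, $C$ is odd. In both $M_1$ and $M_2$, replace the edges with both ends in $V(C)$ by the perfect matching of the path $C-u$.

Doing this for all $C\in U$ gives perfect matchings $A_1,A_2$. Their intersections $J_i=A_i\cap M$ are
$$J_1=E_3\cup(D_2\setminus\Lambda),\qquad J_2=E_3\cup(D_1\setminus\Lambda).$$
Thus
$$2g(M)\le|J_1|+|J_2|=2|E_3|+n_1+n_2-|\Lambda|. \tag{10}$$

**Step 2: covering the leaves.** Since $S\subseteq J_1\triangle J_2$, Lemma 6 gives a partition $S=Y_1\cup Y_2$. For $i=1,2$, let $X_i$ consist of $Y_i$, of $W$, and of all but one edge of each $i$-trail. Then
$$|X_1|+|X_2|=n_1+n_2-\lambda_1-\lambda_2+2|W|. \tag{11}$$

We claim that $X_i$ covers every $A_i$-leaf. By symmetry, let $C$ be an $A_1$-leaf. If $C\in U$, then $W$ covers it. If $S$ covers $C$, then so does $Y_1$. Assume that neither is the case.

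A 2-trail through $C$ would avoid $\Lambda$, because $C\notin U$. It would therefore lie in $J_1$ and give $d_{J_1}(C)\ge2$, which is impossible. So all trails through $C$ are 1-trails. These are disjoint from $J_1$, and hence $d_{E_3}(C)=d_{J_1}(C)=1$.

Since $C\notin U$, some 1-trail through $C$ has at least two edges. At least two distinct edges of this closed trail are incident with $C$, and one of them lies in $X_1$. This proves the claim.

**Step 3: counting.** Apply Lemma 5 to $(A_1,X_1)$ and to $(A_2,X_2)$, and take the average:
$$o(M)+2g(M)\le|J_1|+|J_2|+|X_1|+|X_2|.$$
Together with (10), (11) and (9), this gives
$$
\begin{aligned}
o(M)+4g(M)&\le2\bigl(|J_1|+|J_2|\bigr)+|X_1|+|X_2|\\
&=4|E_3|+3(n_1+n_2)-\lambda_1-\lambda_2+2\bigl(|W|-|\Lambda|\bigr)\\
&\le4|E_3|+3(n_1+n_2)-\lambda_1-\lambda_2+2\lambda_3 .
\end{aligned}
$$

**Step 4: strictness.** Suppose that equality holds. Then $|J_1|=|J_2|=g(M)$, both applications of Lemma 5 are equalities, and $|W|=|U|$. By Lemma 5, $J_1$ and $J_2$ have maximum degree at most 1 in $B$.

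Suppose there is an edge $e\in E_3$. Its ends $C,C'$ in $B$ are distinct and meet no other edge of $J_1\cup J_2$. So every edge of $D_1\cup D_2$ at $C$ or $C'$ belongs to $\Lambda$, and therefore $C,C'\in U$. Each vertex of $U$ meets exactly one edge of $W$, and $e$ meets two vertices of $U$. Thus $|W|<|U|$, a contradiction. ∎

*Proof of Theorem 1.* Add the inequality of Proposition 7 and its two analogues for $M_1$ and $M_2$. The terms $\lambda_c$ cancel, and by (1) we obtain
$$\sum_{i=1}^3\bigl(o(M_i)+4g(M_i)\bigr)\le12|E_3|+6|E_2|=6|E_0|.$$
The inequality is strict if $E_3\ne\emptyset$.

For an optimal array it gives $3\omega+12\gamma_2\le6\mu_3$, which is (5). If (5) is an equality, then this array has $E_3=\emptyset$. Therefore
$$3\gamma_2\le\sum_{i<j}|M_i\cap M_j|=|E_2|=\mu_3=2\gamma_2+\tfrac12\omega .$$
Hence $2\gamma_2\le\omega$, and so $\omega=2\gamma_2$. ∎

## 4. Proof of Theorem 2

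The conditions are necessary by Theorem 1 and the inequality $\omega\le2\gamma_2$. It remains to construct examples.

A *flow* will mean a map from the edges to $\mathbb Z_2^2$ whose sum at every vertex, and hence on every edge cut, is zero. Two perfect matchings $A_1,A_2$ of a cubic graph define a flow whose $i$th coordinate is the indicator of the complement of $A_i$. This flow vanishes exactly on $A_1\cap A_2$. The Petersen graph $P$ is not 3-edge-colourable, so every flow on $P$ vanishes on some edge.

We use the following model of $P$. Let $I$ be the circuit $w_0w_1\dots w_7$ together with the chords $w_0w_4$ and $w_2w_6$. Then $P$ is obtained from $I$ by adding adjacent vertices $u,v$, joining $u$ to $w_1,w_5$, and joining $v$ to $w_3,w_7$.

Call an edge of a cubic graph *free* if

- it lies in exactly one member of some optimal array, and
- it is not in $A_1\cap A_2$ for some pair of perfect matchings with $|A_1\cap A_2|=\gamma_2$.

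Call a triple *good* if it equals $(\omega,\gamma_2,\mu_3)$ for a bridgeless cubic graph with a free edge.

The Petersen graph has six perfect matchings, each complementary to two pentagons. Any two of them share exactly one edge, and every edge lies in exactly two of them. It follows that $(2,1,3)$ is good.

**Lemma 8.** *The sum of two good triples is good.*

*Proof.* Let $K$ be obtained from $I$ by adding the edges $f_1=w_1w_5$ and $f_2=w_3w_7$. This cubic graph is simple, triangle-free and has eight vertices. So all circuits in its 2-factors are even.

No circuit of a 2-factor of $K$ contains both $f_1$ and $f_2$. Otherwise, subdividing these edges by $u$ and $v$ would give a 2-factor of $P$ with only even circuits.

Colour the four chords of $K$ with 1 and the 8-circuit alternately with 2 and 3. Exchanging colours 1 and 2 on the two-coloured circuit through $f_1$ leaves the colour of $f_2$ unchanged. After permuting colours, we see that $K$ has a 3-edge-colouring with any prescribed colours on $f_1$ and $f_2$.

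Let $G_1,G_2$ realise the two triples, with free edges $e_1,e_2$. In the disjoint union of $G_1$, $K$ and $G_2$, for $i=1,2$, delete $e_i$ and $f_i$ and join the ends of $e_i$ to the ends of $f_i$ by two disjoint edges. The resulting graph $G$ is cubic and bridgeless.

By parity, a perfect matching of $G$ contains both or neither of the edges in each new pair. So perfect matchings of $G$ correspond to choices of perfect matchings of $G_1,K,G_2$ that use $e_i$ exactly when they use $f_i$.

Under this correspondence, the numbers of common edges of a pair add up, and so do the numbers of uncovered edges of an array. The numbers of odd circuits also add up. Indeed, a circuit through $e_i$ merges with an even circuit of $K$, and no circuit of $K$ takes part in two mergers. Hence each of the three parameters of $G$ is at least the sum of its values on $G_1$ and $G_2$.

Conversely, take minimising matchings, pairs or arrays in $G_1$ and $G_2$, choosing the pairs and arrays to witness that $e_i$ is free. Extend them by one, two or three colour classes of a 3-edge-colouring of $K$ with suitable colours on $f_1,f_2$. This attains the three sums. It also shows that every remaining edge of $K$ is free in $G$. ∎

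The array used in the next proof, with two triangles joined by a triply covered edge, appears in [6]. We add digons to control the parameters exactly.

**Lemma 9.** *For all integers $t\ge1$ and $s\ge0$, the triple $(2,\,t,\,2t+s+2)$ is good.*

*Proof.* A *$d$-string* is a path of length $2d+1$ whose second, fourth, …, $2d$th edges are doubled into digons. Its other $d+1$ edges are its *links*. If an edge of a cubic graph is replaced by a string, every perfect matching contains either all its links or none. In the second case it contains one edge of each digon.

Put $m=2t+s+2$. Obtain $P'$ from $P$ by replacing $u$ and $v$ with triangles $u_0u_1u_2$ and $v_0v_1v_2$, so that $uv$ becomes $e=u_0v_0$. Call the other fourteen edges inherited from $P$ *heavy*. Obtain $G$ from $P'$ by replacing

- $e$ with a $(t-1)$-string,
- $u_0u_1$ with an $s$-string, and
- every heavy edge with an $m$-string.

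Then $G$ is cubic and bridgeless.

*Lower bounds.* Two perfect matchings of $G$ induce two perfect matchings of $P'$. Contracting the triangles turns their flow into a flow on $P$, which vanishes somewhere. So the two matchings share all links of the string of $e$ or all links of a heavy string. Thus $\gamma_2(G)\ge t$.

Consider an array of $G$ with $|E_0|\le m$. The $m+1$ links of a heavy string are covered equally often, so by (1) they lie in $E_1$. By the previous paragraph, the links of the string of $e$ then lie in $E_3$. The following edges are therefore uncovered:

- the $2(t-1)$ digon edges of the string of $e$;
- the $s+1$ links of the string of $u_0u_1$;
- the edges $u_0u_2$, $v_0v_1$ and $v_0v_2$.

These are $m$ edges, so $\mu_3(G)\ge m$.

*Upper bounds.* In $P'$, let $M_1$ and $M_2$ be the two perfect matchings of the circuit $w_0\dots w_7$, each extended by $e$, $u_1u_2$ and $v_1v_2$. Let $M_3$ consist of $e$, $w_0w_4$, $w_2w_6$ and the four heavy edges at the triangles. Every heavy edge is covered exactly once.

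Lift these matchings to $G$. On each digon of a heavy string, let the two matchings that need an edge take different edges. On each digon of the string of $u_0u_1$, let $M_1$ and $M_3$ take different edges. Then exactly the $m$ edges listed above are uncovered, and $M_1\cap M_3$ consists of the $t$ links of the string of $e$. Hence $\mu_3(G)=m$ and $\gamma_2(G)=t$, and the links of heavy strings are free.

Finally, a 2-factor of $P$ extends to a 2-factor of $G$ by adding digons and lengthening its two pentagons by even amounts. So $\omega(G)\le2$. As $\gamma_2(G)>0$, we have $\omega(G)=2$. ∎

Now let $k,\gamma,\mu$ satisfy the conditions of Theorem 2. Put $t=\gamma-k+1$ and $m=\mu-3(k-1)$. Either $(t,m)=(1,3)$ or $m\ge2t+2$, so $(2,t,m)$ is good. By Lemma 8, so is
$$(2,t,m)+(k-1)(2,1,3)=(2k,\gamma,\mu).$$
This proves Theorem 2. ∎

## 5. Proof of Theorem 3

Long chains of copies of $I$ were used by Allie [1] to force many odd circuits. Here they force prescribed edges into every pair of perfect matchings with small intersection.

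**Construction.** The graph $G$ is built from three kinds of *pieces*:

- $8r$ copies of $I$, each with left pair $\{w_1,w_5\}$ and right pair $\{w_3,w_7\}$;
- eight pentagons $z_0z_1z_2z_3z_4$, each with left pair $\{z_1,z_3\}$ and right pair $\{z_2,z_4\}$;
- $h$ circuits $O_1,\dots,O_h$ of length 8, with vertices coloured alternately black and white.

Arrange the pentagons and the copies of $I$ cyclically, with a *chain* of $r$ copies of $I$ between consecutive pentagons. Join the right pair of each piece to the left pair of the next by two disjoint *connecting edges*. Call the result the *necklace*.

For $1\le j<h$, join the white vertices of $O_j$ to the black vertices of $O_{j+1}$ by a matching of four *rungs*. Finally, join the black vertices of $O_1$ and the white vertices of $O_h$ to the eight vertices $z_0$ by a matching of eight *spokes*. The graph $G$ is cubic, and it has $4h+4$ spokes and rungs in total.

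**Girth.** Every piece has girth at least 5, and the edges between pieces form a matching. A circuit of length at most 4 would therefore consist of two edges joining the same two pieces and one edge inside each piece. But edges joining two given pieces have nonadjacent ends within each piece. So $G$ has girth 5.

**Cyclic connectivity.** Contract every piece to a vertex, obtaining a graph $\Gamma$. It consists of a circuit with doubled edges, a path with quadrupled edges, and the spokes. Each end of the path is joined to four vertices of the circuit, and these eight vertices are distinct. Hence $\Gamma$ is 4-edge-connected, and $\Gamma-x$ is 2-edge-connected for every vertex $x$. All pieces are 2-edge-connected, so $G-V(Z)$ is 2-edge-connected for every piece $Z$.

Suppose that a cut with at most three edges has a circuit on each side. It must split some piece $Z$, and so it contains at least two edges of $Z$. It cannot also split $G-V(Z)$. Thus one side $T$ is a proper subset of $V(Z)$.

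Since $G[T]$ contains a circuit, $Z$ is a copy of $I$ and $5\le|T|\le7$. The corresponding vertex set of $P$ defines a cut of the same size. This is impossible, because every cut of $P$ with at most three edges isolates a vertex. So $G$ is cyclically 4-edge-connected.

**Defect.** Let $M_1$ and $M_2$ both contain all spokes, all rungs, and the edges $z_1z_2$ and $z_3z_4$ of every pentagon. In every copy of $I$, let them take the two different perfect matchings of the circuit $w_0\dots w_7$. Let $M_3$ consist of all spokes, rungs and connecting edges, together with the chords $w_0w_4$ and $w_2w_6$ of every copy of $I$.

The uncovered edges are the edges of the circuits $O_j$ and three edges of each pentagon. Hence $\mu_3(G)\le8h+24$.

**Density.** We prove the following claim.

> $(*)$ If perfect matchings $A_1,A_2$ satisfy $|A_1\cap A_2|<r/2$, then both contain all spokes and rungs.

Let $\varphi$ be the flow defined by $A_1,A_2$. Fewer than $r$ vertices meet an edge on which $\varphi$ vanishes. So every chain has a copy of $I$ with no such vertex.

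For such a copy, the sum of $\varphi$ on the two left connecting edges equals the sum on the two right ones. This common sum is zero. Otherwise, assigning it to $uv$ would give a nowhere-zero flow on $P$.

For each pentagon, choose such a pair of connecting edges in each of its two adjacent chains. These four edges and the spoke of the pentagon form an edge cut. So $\varphi$ vanishes on the spoke, which means that the spoke lies in $A_1\cap A_2$.

If a perfect matching matches all black vertices of $O_j$ outside $O_j$, it must do the same with all white vertices. By induction on $j$, both matchings contain all rungs. This proves $(*)$. It follows that $\gamma_2(G)\ge\min\{r/2,\,4h+4\}=4h+4$.

**Regular defect.** Let $(N_1,N_2,N_3)$ be a regular array, and fix a spoke. Some member of the array, say $N_1$, avoids this spoke. By $(*)$, each of the disjoint sets $N_1\cap N_2$ and $N_1\cap N_3$ has at least $r/2$ edges. So $|E_0|=|E_2|\ge r$.

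It remains to show that a regular array exists. We construct a perfect matching $M_3'$ that avoids $M_1\cap M_2$. Call every second chain *active*, so that each pentagon is adjacent to exactly one active chain.

- In each inactive chain, take all its connecting edges, including those at its two ends, and the two chords of each copy of $I$.
- In each active chain, take one edge from each pair of connecting edges. At the two ends of the chain, take the edges incident with $z_2$ and $z_3$.
- Each copy of $I$ in an active chain now has one left and one right vertex matched. Up to the automorphisms $w_i\mapsto w_{i+2j}$, these are $w_1$ and $w_3$. Add $w_2w_6$, $w_4w_5$ and $w_7w_0$.
- The unmatched vertices of each pentagon are now $z_0,z_1$ or $z_0,z_4$. Add the edge joining them.
- Add a perfect matching of every circuit $O_j$.

The resulting perfect matching $M_3'$ contains no spoke, no rung, and no edge $z_1z_2$ or $z_3z_4$. Hence $(M_1,M_2,M_3')$ is regular. This proves Theorem 3. ∎
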